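# A short proof of the Ito–Terwilliger classification of non-nilpotent solutions of the cubic $q$-Serre relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Terwilliger classified the finite-dimensional irreducible pairs of non-nilpotent operators that satisfy the cubic $q$-Serre relations. Up to scaling, these pairs correspond to the irreducible $U_q(\widehat{\mathfrak{sl}}_2)$-modules whose Drinfel'd polynomial does not vanish at one explicit point. We give a short proof that uses only linear algebra and the textbook description of finite-dimensional $U_q(\mathfrak{sl}_2)$-modules.

## 1. Introduction

### 1.1 The theorems

The ground field is algebraically closed of characteristic $0$, and $q$ is a nonzero scalar that is not a root of unity. All modules are finite-dimensional. Put
$$[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad [n]!=[1][2]\cdots[n],\qquad I_d=\{-d,-d+2,\dots,d\},$$
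$$S(a,b)=a^3b-[3]a^2ba+[3]aba^2-ba^3 .$$

Let $\mathcal A$ be the algebra with generators $x,y$ and relations $S(x,y)=S(y,x)=0$. An $\mathcal A$-module is *NonNil* if neither $x$ nor $y$ is nilpotent on it. An irreducible $\mathcal A$-module has *type $(1,1)$* if, for some $d\ge0$, both $x$ and $y$ are diagonalizable with set of eigenvalues $\{q^n:n\in I_d\}$. Every NonNil irreducible module has type $(1,1)$ after rescaling $x$ and $y$ (Remark 6).

Let $\mathcal U=U_q(\widehat{\mathfrak{sl}}_2)$. It is generated by $e_0^\pm,e_1^\pm$ and commuting invertible elements $K_0,K_1$, subject to the following relations for $\{i,j\}=\{0,1\}$:
$$K_ie_i^\pm K_i^{-1}=q^{\pm2}e_i^\pm,\qquad K_ie_j^\pm K_i^{-1}=q^{\mp2}e_j^\pm,\qquad [e_i^+,e_i^-]=\frac{K_i-K_i^{-1}}{q-q^{-1}},\tag{1}$$
$$[e_i^-,e_j^+]=0,\qquad S(e_i^\pm,e_j^\pm)=0.\tag{2}$$

An irreducible $\mathcal U$-module $V$ has *type $(1,1)$* if $K_0K_1=1$ on $V$ and $K_0$ is diagonalizable with set of eigenvalues $\{q^n:n\in I_d\}$ for some $d$. Let $\Omega$ be the $q^{-d}$-eigenspace of $K_0$. The *Drinfel'd polynomial* of $V$ is
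$$P_V(z)=\sum_{h=0}^d\frac{(-qz)^h}{([h]!)^2}\,(e_1^+)^h(e_0^+)^h\Big|_{\Omega}.$$
Chari and Pressley [CP] showed that $\dim\Omega=1$, so the coefficients are scalars and this is the definition used in [IT1]. Our proofs do not use $\dim\Omega=1$, since they treat $P_V(z)$ as an endomorphism of $\Omega$. Set
$$z_0=q^{-1}(q-q^{-1})^{-2}.$$

**Theorem A** ([IT1, Theorem 1.6]). *Let $V$ be a NonNil irreducible $\mathcal A$-module of type $(1,1)$. There is a unique $\mathcal U$-module structure on $V$ such that*
$$x=e_0^++K_0,\qquad y=e_1^++K_1\qquad\text{on }V.\tag{3}$$
*This $\mathcal U$-module is irreducible of type $(1,1)$, and $P_V(z_0)\neq0$.*

**Theorem B** ([IT1, Theorem 1.7]). *Let $V$ be an irreducible $\mathcal U$-module of type $(1,1)$ with $P_V(z_0)\ne0$. There is a unique $\mathcal A$-module structure on $V$ satisfying (3). This $\mathcal A$-module is NonNil and irreducible of type $(1,1)$.*

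Together the theorems give a bijection between the isomorphism classes of the two kinds of modules.

### 1.2 Previous work

Besides its own arguments, the proof in [IT1] relies on four substantial results:

1. The construction in [IT2] of a $\mathcal U$-action from a tridiagonal pair. It uses several split decompositions, two auxiliary operators $B,B^*$, and the equitable presentation of $\mathcal U$.
2. The theorem of Benkart and Terwilliger [BT] that an irreducible $\mathcal U$-module remains irreducible over the Borel subalgebra.
3. The Chari–Pressley factorization of irreducible modules into evaluation modules [CP], used to find the shape of a tridiagonal pair.
4. The basis of irreducible words for $\mathcal A$ [IT3].

Later work extends these results. Bowman [B] generalized the second to all quantum affine algebras, again using split decompositions and the equitable presentation. Ito and Terwilliger [IT4] placed the classification inside a larger theory that also covers the $q$-Onsager algebra. Appel and Vlaar [AV] proved irreducibility under restriction to "modified nilpotent" subalgebras for a generic spectral parameter, whereas Theorem B concerns one specified parameter. We know of no earlier proof of Theorems A and B shorter than that of [IT1].

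### 1.3 What is new

The theorems are due to Ito and Terwilliger. Our contribution is a proof that assumes none of the four results above. There are three simplifications.

* We obtain $e_0^-,e_1^-$ from an injectivity condition on the powers of $e_0^+,e_1^+$. All the remaining relations then follow from one lemma about $U_q(\mathfrak{sl}_2)$. This replaces item 1.
* The injectivity condition passes to graded invariant subspaces. This observation gives item 2.
* We place an arbitrary $\mathcal A$-submodule $W$ between two $\mathcal U$-submodules, $W^-\subseteq W\subseteq W^+$. The upper one makes items 3 and 4 unnecessary, and it replaces Sections 9–11 of [IT1] by a few lines.

We reprove several known ingredients. The split decomposition in Lemma 5 and the injectivity argument in Section 5 come from Ito, Tanabe and Terwilliger [ITT]. Formula (10) and the space $W^-$ come from [IT1]. Lemma 1 is the classical Lefschetz decomposition, and Lemma 2 is the standard adjoint-action interpretation of the Serre relations. As we recall it, Hattai and Ito [HI] also deduce invariance under a lowering operator from the symmetry of weight dimensions. Enlarging a subspace by its Cartan translates, as we do for $W^+$, occurs in another setting in [B].

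### 1.4 Notation

A *grading operator* on $V$ is a diagonalizable operator $K$ whose eigenvalues are integer powers of $q$. We write $V_n=\ker(K-q^n)$ and call a subspace *graded* if it is $K$-invariant. An operator $T$ has *degree $m$* if $TV_n\subseteq V_{n+m}$ for all $n$, or equivalently if $KT=q^mTK$.

For any indexed family of subspaces we write $V_{\ge n}=\sum_{k\ge n}V_k$, and similarly for other inequalities.

Put $D^a_n(b)=ab-q^nba$. For fixed $a$ the maps $D_n^a$ commute with each other, and
$$S(a,b)=D_2^aD_0^aD_{-2}^a(b).\tag{4}$$

## 2. Recognizing $\mathcal U$-modules and their submodules

A *triple* $(K,E,F)$ on $V$ consists of a grading operator $K$ and operators $E,F$ of degrees $2,-2$ such that $[E,F]=(K-K^{-1})/(q-q^{-1})$. In that case $(K^{-1},F,E)$ is also a triple.

The only outside result we use is the structure of finite-dimensional $U_q(\mathfrak{sl}_2)$-modules [J, Theorems 2.6 and 2.9]. It says that a space carrying a triple is a direct sum of *strings*. A string has a basis $u,Eu,\dots,E^mu$, where $u\in V_{-m}$ and
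$$E^{m+1}u=0,\qquad Fu=0,\qquad FE^ju=[j][m+1-j]E^{j-1}u\quad(1\le j\le m).\tag{5}$$
Conversely, these formulas define a triple. Inspecting the strings gives, for every $n\ge0$:

**(a)** $E^n:V_{-n}\to V_n$ is bijective.

**(b)** For $v\in V_{-n}$, we have $Fv=0$ if and only if $E^{n+1}v=0$.

Call an operator $E$ of degree $2$ *Lefschetz* for $K$ if it satisfies (a) for all $n\ge 0$.

**Lemma 1.** *If $E$ is Lefschetz for $K$, there is a unique $F$ such that $(K,E,F)$ is a triple. This $F$ preserves every graded $E$-invariant subspace $W$ on which $E$ is Lefschetz.*

*Proof.* For $n\ge0$ let $N_n=V_{-n}\cap\ker E^{n+1}$. Since $E^{n+2}:V_{-n-2}\to V_{n+2}$ is bijective, $E$ is injective on $V_{-n-2}$ and $V_{-n}=N_n\oplus EV_{-n-2}$. Iterating this and then applying $E^n$ gives
$$V_{-n}=\bigoplus_{j\ge0}E^jN_{n+2j},\qquad V_n=\bigoplus_{j\ge0}E^{n+j}N_{n+2j}.$$
Choose a basis of each $N_m$. The vectors $E^ju$, with $u$ in the basis of $N_m$ and $0\le j\le m$, then form a basis of $V$. Defining $F$ by (5) gives a triple.

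Any other choice of $F$ kills each $N_m$ by (b). The commutation relation then determines it on the vectors $E^ju$, so $F$ is unique.

Finally, the same decomposition shows that $W$ is spanned by vectors $E^ju$ with $u\in N_m\cap W$. Hence $FW\subseteq W$ by (5). ∎

**Lemma 2.** *Let $(K,E,F)$ be a triple and let $T$ have degree $-2$. Then $S(E,T)=0$ if and only if $[F,T]=0$.*

*Proof.* Grade $\operatorname{End}V$ by degree. For $G$ of degree $n$ put
$$\mathbf EG=EG-q^nGE,\qquad \mathbf FG=[F,G]K.$$
Write $H=[E,F]=(K-K^{-1})/(q-q^{-1})$. Then
$$\mathbf{EF}G=\bigl(E[F,G]-q^n[F,G]E\bigr)K,$$
$$\mathbf{FE}G=\bigl(E[F,G]-q^n[F,G]E-HG+q^nGH\bigr)K.$$
Therefore $[\mathbf E,\mathbf F]G=(HG-q^nGH)K=[n]G$, so $\mathbf E$ and $\mathbf F$ form a triple with the grading operator of $\operatorname{End}V$. By (4), $\mathbf E^3T=S(E,T)$. Now apply (b) with $n=2$. ∎

**Proposition 3.** *Let $K$ be a grading operator on $V$, and let $R,L$ have degrees $2,-2$. Suppose that $S(R,L)=S(L,R)=0$ and that*
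$$R^n\text{ is injective on }V_{-n}\quad\text{and}\quad L^n\text{ is injective on }V_n\qquad(n\ge0).\tag{6}$$
*Then $V$ has a unique $\mathcal U$-module structure with $(K_0,K_1,e_0^+,e_1^+)=(K,K^{-1},R,L)$. Every graded subspace invariant under $R$ and $L$ is a $\mathcal U$-submodule.*

*Proof.* By (6), $\dim V_{-n}=\dim V_n$. So $R$ is Lefschetz for $K$, and $L$ is Lefschetz for $K^{-1}$. Lemma 1 gives unique $F_0,F_1$ such that $(K,R,F_0)$ and $(K^{-1},L,F_1)$ are triples. Thus relations (1) hold exactly when $e_i^-$ acts as $F_i$.

Apply Lemma 2 to the triple $(K,R,F_0)$ with $T=L$, and then to the triple $(K,F_1,L)$ with $T=F_0$:
$$S(R,L)=0\ \Longrightarrow\ [F_0,L]=0\ \Longrightarrow\ S(F_1,F_0)=0 .$$
Symmetrically, $S(L,R)=0$ gives $[F_1,R]=0$ and $S(F_0,F_1)=0$. This proves (2).

A graded subspace $W$ invariant under $R$ and $L$ inherits (6). So $R$ and $L$ are Lefschetz on $W$, and $F_0,F_1$ preserve $W$ by Lemma 1. ∎

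## 3. Passing between $x,y$ and $K,R,L$

For operators $x,y$ on $V$ write $X_n=\ker(x-q^n)$ and $Y_n=\ker(y-q^n)$.

**Lemma 4.** *Let $K$ be a grading operator, let $R,L$ have degrees $2,-2$, and put $x=K+R$ and $y=K^{-1}+L$.*

*(i) $S(x,y)=S(R,L)$ and $S(y,x)=S(L,R)$.*

*(ii) The operators $x$ and $y$ are diagonalizable, with the same eigenvalues as $K$ and $K^{-1}$ respectively. Moreover $X_{\ge n}=V_{\ge n}$ and $Y_{\ge n}=V_{\le -n}$ for all $n$.*

*Proof.* By the symmetry $(K,R,L)\leftrightarrow(K^{-1},L,R)$, it suffices to prove the first half of each assertion.

(i) If $T$ has degree $n$, then $D_n^xT=D_n^RT$, and this operator has degree $n+2$. So (4) gives $S(x,L)=S(R,L)$. In the same way,
$$D_2^xD_0^x(K^{-1})=D_2^RD_0^R(K^{-1})=D_0^R(RK^{-1}-q^2K^{-1}R)=0,$$
so $S(x,K^{-1})=0$. Add the two identities.

(ii) The operator $x$ is block triangular, and its diagonal blocks are the distinct scalars $q^k$. So it is diagonalizable, with $\dim X_k=\dim V_k$. On the invariant subspace $V_{\ge n}$ it has only eigenvalues $q^k$ with $k\ge n$. Hence $V_{\ge n}\subseteq X_{\ge n}$, and the dimensions agree. ∎

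**Lemma 5.** *Let $V$ be an irreducible $\mathcal A$-module of type $(1,1)$, with eigenvalues $q^n$, $n\in I_d$.*

*(i) If $m\equiv n\equiv d\pmod 2$ and $m+n>0$, then each of $X_{\ge m}$, $X_{\le-m}$ has zero intersection with each of $Y_{\ge n}$, $Y_{\le-n}$.*

*(ii) $V$ is the direct sum of the spaces $V_n=X_{\ge n}\cap Y_{\ge-n}$, $n\in I_d$. If $K$ acts on $V_n$ as $q^n$, then $x-K$ has degree $2$ and $y-K^{-1}$ has degree $-2$.*

*Proof.* If $xv=\theta v$, then
$$0=S(x,y)v=(x-q^2\theta)(x-\theta)(x-q^{-2}\theta)\,yv.\tag{7}$$
This and its counterpart for $y$ give
$$yX_n\subseteq X_{n-2}+X_n+X_{n+2},\qquad xY_n\subseteq Y_{n-2}+Y_n+Y_{n+2}.\tag{8}$$
For $m\equiv n\equiv d\pmod 2$ put $Z(m,n)=X_{\ge m}\cap Y_{\ge n}$. By (8),
$$(x-q^m)Z(m,n)\subseteq Z(m+2,n-2),\qquad (y-q^n)Z(m,n)\subseteq Z(m-2,n+2).\tag{9}$$
Hence $Z_s=\sum_{m+n=s}Z(m,n)$ is a submodule. Its nonzero terms have $n\le d$, so $Z_s\subseteq X_{\ge s-d}$.

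For $s>0$ the space $X_{\ge s-d}$ is proper, so $Z_s=0$. This proves (i) for $X_{\ge m}\cap Y_{\ge n}$. The inclusions (8) are unchanged if we reverse the indexing of the $X_k$, of the $Y_k$, or of both. The same argument, with the corresponding eigenvalues in (9), therefore gives the other three cases.

The submodule $Z_0=\sum_nV_n$ contains $Z(d,-d)=X_d\ne0$, so it equals $V$. The sum is direct because $V_n\cap V_{<n}\subseteq Z(n,2-n)=0$. The degree assertions are the case $m+n=0$ of (9). ∎

**Remark 6** (normalization). The same argument shows that every NonNil irreducible module can be rescaled to type $(1,1)$. Take a maximal progression $\theta,q^2\theta,\dots,q^{2d}\theta$ of nonzero eigenvalues of $x$. By (7), their eigenspaces span a submodule, which must be $V$. After rescaling, $x$ is thus diagonalizable with eigenvalues $q^n$, $n\in I_d$. The same holds for $y$ with some $d'$.

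Define $Z_s$ as above, using $m\equiv d$ and $n\equiv d'\pmod 2$. Then $X_d\subseteq Z_{d-d'}\subseteq X_{\ge d-2d'}$. So $X_{\ge d-2d'}=V$, which means $d\le d'$. By symmetry $d=d'$.

## 4. The irreducibility criterion

**Proposition 7.** *Let $V$ be an irreducible $\mathcal U$-module of type $(1,1)$. Then (3) defines an $\mathcal A$-module structure on $V$. It is irreducible if and only if $P_V(z_0)\ne0$.*

*Proof.* Put $K=K_0$, $R=e_0^+$ and $L=e_1^+$. The first assertion is Lemma 4(i). Condition (6) holds by (a), so by Proposition 3 the only graded subspaces invariant under $R$ and $L$ are $0$ and $V$.

Let $\pi$ be the projection onto $X_{-d}$ along the other eigenspaces of $x$. Let $\pi'$ be the projection onto $Y_d$ along the other eigenspaces of $y$. They are polynomials in $x$ and $y$ respectively. By Lemma 4(ii),
$$\ker\pi=V_{>-d},\qquad \operatorname{im}\pi'=V_{-d}=\Omega .$$

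*Step 1. We show that*
$$\pi'\pi u=P_V(z_0)u\qquad(u\in\Omega).\tag{10}$$
Put $a_k=q^{-d}-q^{2k-d}$ and $b_k=q^d-q^{d-2k}$. Write $\pi u=\sum_{h=0}^du_h$ with $u_h\in V_{2h-d}$. We have $u_0=u$, because $u-\pi u\in\ker\pi$. The equation $(K+R-q^{-d})\pi u=0$ says that $Ru_{h-1}=a_hu_h$. Hence $u_h=R^hu/(a_1\cdots a_h)$.

For $w\in V_{2h-d}$ we have $\pi'Lw=\pi'(y-K^{-1})w=b_h\pi'w$. Iterating, and using $L^hw\in\Omega$, gives $\pi'w=L^hw/(b_1\cdots b_h)$. Since $a_kb_k=-(q-q^{-1})^2[k]^2$, we obtain
$$\pi'\pi u=\sum_{h=0}^d\frac{(-1)^hL^hR^hu}{(q-q^{-1})^{2h}([h]!)^2}=P_V(z_0)u .$$

*Step 2. Suppose $V$ is irreducible over $\mathcal A$.* It has type $(1,1)$ by Lemma 4(ii). Lemma 5(i), with $m=d$ and $n=2-d$, gives
$$\operatorname{im}\pi\cap\ker\pi'=X_{\le-d}\cap Y_{\le d-2}=0.$$
Also $\pi$ is injective on $\Omega$. So $\pi'\pi$ is injective on $\Omega$, and $P_V(z_0)\ne0$ by (10).

*Step 3. Suppose $P_V(z_0)\ne0$.* Let $W\neq0$ be an $\mathcal A$-submodule. Let $p_n$ be the projection onto $V_n$ given by the grading, and put
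$$W^-=\bigoplus_n\,(W\cap V_n)\ \subseteq\ W\ \subseteq\ W^+=\bigoplus_np_nW .$$
Both $W^-$ and $W^+$ are graded. We have
$$Rp_n=(x-q^n)p_n=p_{n+2}(x-q^{n+2}),\qquad Lp_n=(y-q^{-n})p_n=p_{n-2}(y-q^{2-n}).$$
The middle expressions show that $R$ and $L$ preserve $W^-$. The right-hand expressions show that they preserve $W^+$. So each of $W^\pm$ is $0$ or $V$.

Since $W\ne0$, we get $W^+=V$, and in particular $p_{-d}W=\Omega$. As $\pi=\pi p_{-d}$, formula (10) gives
$$W\supseteq\pi'\pi W=\pi'\pi\,\Omega=P_V(z_0)\Omega .$$
The last space is a nonzero subspace of $V_{-d}$, so $W^-\ne0$. Therefore $W^-=V$, and $W=V$. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** By Proposition 7, (3) defines an irreducible $\mathcal A$-module structure. It is unique because $x,y$ generate $\mathcal A$. It is NonNil of type $(1,1)$ by Lemma 4(ii). ∎

**Proof of Theorem A.** *Existence.* Take $K$ from Lemma 5(ii), and put $R=x-K$ and $L=y-K^{-1}$. By Lemma 4(i), $S(R,L)=S(L,R)=0$.

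To check (6), let $n\in I_d$ be positive and let $v\in V_{-n}$ satisfy $R^nv=0$. Since $R$ acts on $V_k$ as $x-q^k$,
$$0=R^nv=(x-q^{n-2})\cdots(x-q^{2-n})(x-q^{-n})v .$$
Thus $v\in X_{\le n-2}$. Also $v\in V_{-n}\subseteq Y_{\ge n}$, so $v=0$ by Lemma 5(i). Interchanging $x$ and $y$ shows that $L^n$ is injective on $V_n$.

Proposition 3 now gives a $\mathcal U$-module structure satisfying (3). It is irreducible, because every $\mathcal U$-submodule is an $\mathcal A$-submodule. It has type $(1,1)$, because $K_1=K_0^{-1}$ and $K_0$ has the same eigenvalues as $x$. Finally, $P_V(z_0)\ne0$ by Proposition 7.

*Uniqueness.* Consider any $\mathcal U$-module structure satisfying (3). Let $(a,b)$ be a joint eigenvalue of $(K_0,K_1)$. For $i\in\mathbb Z$ let $M_i$ be the joint eigenspace for $(aq^{2i},bq^{-2i})$. Then $e_0^+M_i\subseteq M_{i+1}$ and $e_1^+M_i\subseteq M_{i-1}$. So $\bigoplus_iM_i$ is a nonzero $\mathcal A$-submodule, and it equals $V$.

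In this decomposition $x$ and $y$ are block triangular, with diagonal parts $K_0$ and $K_1$. Hence $K_0$ and $K_1$ both have set of eigenvalues $\{q^n:n\in I_d\}$. For the least $i$ with $M_i\ne0$, this forces $aq^{2i}=q^{-d}$ and $bq^{-2i}=q^d$. Thus $ab=1$, so $K_0$ is a grading operator and $K_1=K_0^{-1}$.

By Lemma 4(ii), the $q^n$-eigenspace of $K_0$ is $X_{\ge n}\cap Y_{\ge-n}$. Hence $K_0=K$, and (3) gives $e_0^+=R$ and $e_1^+=L$. The uniqueness in Proposition 3 completes the proof. ∎
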